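# Condensation of Regular and Irregular States in Mixed Systems of Two Freedoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Veble, Robnik and Liu predicted the autocorrelation function of chaotic states in a mixed system by assuming uniform semiclassical condensation. We prove condensation, and their formula, from two purely classical conditions: invariant tori separate the ergodic components, and the mean potential energy distinguishes them. The Hamiltonian is fixed, and only a set of values of $1/\hbar$ of density zero is excluded. The tori need no twist or Diophantine property. We also prove a necessary and sufficient condition for the splitting of states in terms of the Heisenberg time. Corresponding statements hold for almost every billiard of the quadratic conformal family, and all hypotheses are verified in an explicit mixed system.

## 1. Introduction

The energy shell of a typical Hamiltonian with two freedoms contains both invariant tori and chaotic components. The tori have codimension one in the shell, so they divide it into regions between which there is no classical transport.

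High-lying eigenstates are expected to respect this division [1,2]. The principle of uniform semiclassical condensation (PUSC) [3] asserts that their Wigner functions become uniform on single ergodic components. From this assumption Veble, Robnik and Liu [4] derived an anisotropic Bessel series for the autocorrelation function of chaotic states and tested it numerically. Bäcker and Schubert [5] developed the expansion further.

In this work we replace the assumption by conditions on the classical flow. The proof has two parts. First, for almost all $\hbar$, the quantum time average of the potential reaches its infinite-time value on the scale of the Heisenberg time. Second, every smooth torus carrying a linear flow confines the quantum motion for longer than the Heisenberg time. Together these prevent almost all eigenstates from spreading over components that tori separate and the mean potential distinguishes. Any number of chaotic components is allowed.

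Earlier general theorems [6] show that almost all states are uniform within a chaotic component, but leave their weight on it undetermined. Using Hassell's parameter variation [7], Gomes [8] proved Percival's splitting, in the sense of upper densities, for almost every mushroom billiard. Gomes and Hassell [9] obtained positive weight on KAM tori for almost every member of a near-integrable family. See also [10] for bouncing-ball states. These results vary the classical system. Our first setting keeps it fixed and varies only $\hbar$, which was used as a deformation parameter in [11].

Approximate projectors for regions bounded by Diophantine tori are due to Shnirelman; see also Dobrokhotov and Rouleux [12]. Our construction needs no arithmetic condition and allows reflections. The Heisenberg-time criterion is known on physical grounds [13]. We prove a version of it by applying an interaction functional of Glimm–Morawetz type to the Pechukas–Yukawa level dynamics [14].

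## 2. Definitions

**Systems.** Write $h$ for $\hbar$. Let $\Omega\subset\mathbb R^2$ be a bounded, piecewise smooth Lipschitz domain, and let $U$ be real and smooth near $\overline\Omega$. Put

$$H=|p|^2+U(q),\qquad \hat H=-h^2\Delta+U,$$

with Dirichlet boundary conditions. Fix a regular value $E>\min U$ of $U$ that is not attained on $\partial\Omega$.

Let $\Sigma=\{H=E\}$, with normalized Liouville measure $\mu$ and flow $\varphi_s$. As usual, almost every orbit is assumed to reflect only transversally, at smooth wall points, and finitely often in finite time. For a function $f$ on $\Sigma$, its $L^2(\mu)$ norm is $\|f\|_\mu$ and its infinite-time average is $\bar f$.

We treat two settings, each with a distinguished observable $v(q)$.

* **A.** The system is arbitrary and fixed, and $v=U$.
* **B.** The system is the billiard of [4]. Here $U=0$, $E=1$, and $\Omega$ is the image of the unit disc under $w_\lambda(z)=z+\lambda z^2$, with $0<\lambda<1/2$. We set $v(w_\lambda(z))=\partial_\lambda\log|w_\lambda'(z)|^2$.

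**Energy window.** Let $\psi_j$ be any real orthonormal eigenbasis, with energies $E_j$. We study the $N$ states with

$$|E_j-E|\le\eta,\qquad \eta=h\log^2h,$$

and denote their projector by $\Pi$. The mean spacing is of order $h^2$, so the Heisenberg time is of order $1/h$. Define

$$\tau(B)=N^{-1}\operatorname{Tr}B,\qquad \|B\|_2^2=\tau(B^*B),\qquad B(s)=e^{is\hat H/h}Be^{-is\hat H/h}.$$

We write $B\simeq B'$ if $\|B-B'\|_2\to0$.

A test symbol is a function $a\in C_c^\infty(\Omega\times\mathbb R^2)$. Its Weyl quantization, with kernel cut off near the wall, is $\hat a$. The Wigner function of $\psi_j$ acts by $W_j(a)=\langle\psi_j,\hat a\psi_j\rangle$. We use the standard semiclassical calculus [15], whose remainders are bounded by finitely many derivatives of the symbols.

**Egorov's theorem.** Suppose the orbit segments of duration $s$ ending in $\operatorname{supp}a$ start in the interior and reflect transversally at smooth points. Then, modulo $O(h^\infty)$, the operator $\hat a(s)$ is pseudodifferential with principal symbol $a\circ\varphi_s$ [16].

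For short times we also need that its Weyl symbol has no term of order $h$ (compare [17, Proposition 2.1]). To check this, propagate a WKB state with real amplitude. The transport equations and the Dirichlet matching condition preserve the form

$$(A_0+ihA_1+O(h^2))e^{i\Phi/h},\qquad A_0,A_1\ \text{real}.$$

The expectation of $\hat a$ in such a state is $\int a(q,\nabla\Phi)A_0^2\,dq+O(h^2)$, and $A_0^2\,dq$ is transported classically. Comparing the initial and final expectations shows that the term of order $h$ vanishes.

**Weyl's law.** Let $\rho\ge0$ be a Schwartz function of integral one whose Fourier transform has small support. The short-time interior trace formula [15] gives, uniformly for $E'$ near $E$,

$$\sum_{\text{all }j}\rho\Big(\frac{E_j-E'}h\Big)W_j(a)=\frac1{4\pi^2h}\int a\,\delta(H-E')\,dq\,dp+O(\|a\|_{C^m}).$$

Integration in $E'$ gives the sum over the window with error $O(1/h)$.

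At a small distance $d$ from the wall, finite propagation speed and Seeley's argument [18] bound the window density $\sum\psi_j(q)^2$ by $C(\eta h^{-2}+(hd)^{-1})$. For $d<h$ the heat kernel gives the bound $Ch^{-2}$. The strip $d<\epsilon$ therefore carries total weight at most $C\epsilon\eta h^{-2}+Ch^{-1}|\log h|$. Consequently

$$N\sim \mathrm{const}\cdot\eta h^{-2},\qquad \frac1N\sum_jW_j(a)\to\int a\,d\mu. \tag{2.1}$$

The same holds with any fixed multiple of $\eta$, and locally uniformly in $\lambda$. The trace formula for $\hat a\hat a^*$ also gives, for supports in a fixed compact set,

$$\|\Pi\hat a\|_2^2\le C\|a\|_\mu^2+C\eta\|a\|_{C^m}^2. \tag{2.2}$$

**Discontinuous observables.** We have $\|(\hat H-E_j)\hat a\psi_j\|=O(h)=o(\eta)$. By (2.1), only a fraction $\epsilon+o(1)$ of the levels lies within $\epsilon\eta$ of the window edges. Hence $\|(1-\Pi)\hat a\Pi\|_2\to0$ and $\|\Pi\hat a\Pi\|_2\to\|a\|_\mu$.

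Given a bounded real Borel function $f$ on $\Sigma$, choose uniformly bounded real test symbols $a_n\to f$ in $L^2(\mu)$. Put $[f]=\Pi\hat a_{n(h)}\Pi$, where $n(h)\to\infty$ sufficiently slowly. These matrices are uniformly bounded and are determined up to $\simeq$. Approximation by test symbols gives

$$\begin{gathered}
\tau([f])\to\int f\,d\mu,\qquad [f][g]\simeq[fg],\qquad [f](s)\simeq[f\circ\varphi_s]\quad(s\text{ fixed}),\\
[1]\simeq\Pi,\qquad [v]\simeq\Pi v\Pi .
\end{gathered}\tag{2.3}$$

We call $f$ *conserved up to time* $T(h)$ if

$$\sup_{|s|\le T(h)}\|[f](s)-[f]\|_2\to0.$$

**Limit states.** Choose $j$ uniformly from the window. Every sequence $h\to0$ has a subsequence along which $W_j$, evaluated on a countable dense set of test symbols, converges in law. The limit is a random positive measure $\nu$ on $\Sigma$, which we call a *limit state*.

By (2.1), $\mathbb E\,\nu=\mu$. Thus $\nu$ almost surely has mass one and gives no weight to any prescribed $\mu$-null set. Moreover $\mathbb E\,\nu(f)^2\le\|f\|_\mu^2$, so approximation gives

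$$\frac1N\sum_j[f]_{jj}[g]_{jj}\to\mathbb E\,\nu(f)\nu(g). \tag{2.4}$$

Diagonal elements do not evolve, so (2.3) implies $\nu(f\circ\varphi_s)=\nu(f)$ almost surely. The mean ergodic theorem then gives

$$\nu(f)=\nu(\bar f)\quad\text{almost surely}. \tag{2.5}$$

Since the eigenfunctions are real, $\nu$ is even in $p$.

An invariant set $S$ *splits the states* if $\nu(S)\in\{0,1\}$ almost surely for every limit state. This means that a fraction $\mu(S)$ of the states lives asymptotically in $S$, and a fraction $1-\mu(S)$ lives outside it.

**Cells.** Near a transversal reflection we identify incoming and outgoing momenta. The maps $\varphi_s$ into the interior serve as charts, and make phase space a smooth symplectic manifold there.

A *cell* is a compact invariant region of $\Sigma$ with smooth boundary such that:

1. all its orbits reflect only transversally, at smooth wall points;
2. its boundary consists of finitely many tori, on each of which the flow is smoothly conjugate to a linear flow.

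The frequencies may be Diophantine, Liouville or rationally dependent. We also admit a right-angled corner when one wall is straight, the other wall and the potential extend smoothly by reflection in it, and the orbits are transversal to both walls. Odd reflection reduces such a corner to a smooth wall, so Egorov's theorem applies unchanged.

Let $\mathcal T$ be the $\sigma$-algebra generated by the cells and the null sets, and let $v_{\mathcal T}$ be the conditional expectation of $v$ given $\mathcal T$. We say that *tori separate the components* if every invariant measurable set belongs to $\mathcal T$.

## 3. Analysis of states

Put $v_{jk}=\langle\psi_j,v\psi_k\rangle$. Summing over the window, define

$$R(h)=\frac{h^2}N\sum_{j\ne k}\frac{|v_{jk}|^2}{|E_j-E_k|},\qquad G=\{h:R(h)\le\log^2h\}.$$

A term $0/0$ is read as zero, and any other term with zero denominator as infinite.

**Theorem 1.** *For every system in setting A, and for almost every $\lambda$ in setting B, the set $\{1/h:h\in G\}$ has density one. As $h\to0$ in $G$, the following hold.*

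*(a) Every limit state satisfies*

$$\mathbb E\big[\nu(\bar v^2)-\nu(\bar v)^2\big]\le\|\bar v-v_{\mathcal T}\|_\mu^2. \tag{3.1}$$

*(b) Every set $\{\bar v>c\}$ or $\{\bar v<c\}$ that belongs to $\mathcal T$ splits the states.*

Part (a) needs no hypothesis on the phase portrait. Its right side vanishes when tori separate the components. The theorem rests on two further results.

**Theorem 2.** *Let $h\to0$ through a set on which $R(h)=o(hT(h))$. A set $S=\{\bar v>c\}$ or $\{\bar v<c\}$ splits the states if and only if $1_S$ is conserved up to time $T(h)$. In setting A, whenever $hT(h)\to\infty$, the condition on $R$ holds on a set of $1/h$ of density one.*

**Theorem 3.** *For every cell $S$ there is $\gamma>0$ such that $1_S$ is conserved up to time $h^{-1-\gamma}$. No values of $h$ or $\lambda$ are excluded.*

### 3.1 Motion of the levels

**Lemma.** *Let $e_j(t)$, $0\le t\le\eta$, be the increasing rearrangement of a locally finite family of real-analytic functions with speeds at most $C_0$. Suppose that, away from isolated crossings,*

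$$\Big|\ddot e_j-2\sum_{k:\,e_k\ne e_j}\frac{b_{jk}}{e_j-e_k}\Big|\le C_0,\qquad b_{jk}=b_{kj}\ge0,\qquad \sum_kb_{jk}\le C_0. \tag{3.2}$$

*If $\eta\le1$ and exactly $n$ levels visit $[-3\eta,3\eta]$, then*

$$\int_0^\eta\sum_{\substack{|e_j|,|e_k|\le2\eta\\ e_j\ne e_k}}\frac{b_{jk}}{|e_j-e_k|}\,dt\le Cn^2,$$

*where $C$ depends only on $C_0$.*

*Proof.* The visiting levels have consecutive indices, which we relabel $1,\dots,n$. Put $m_j=\min(\max(j,0),n)$. Choose a smooth $0\le\theta\le1$ that equals one on $[-2\eta,2\eta]$, is supported in $(-3\eta,3\eta)$, and has $|\theta'|\le2/\eta$. Define

$$g_j=m_j\theta(e_j),\qquad M(t)=\sum_jg_j\dot e_j.$$

Then $|M|\le C_0n^2$. Between crossings, (3.2) and the symmetry of $b$ give

$$\dot M=2\sum_{e_j<e_k}b_{jk}\frac{g_k-g_j}{e_k-e_j}+O(n^2/\eta).$$

Now write

$$g_k-g_j=(m_k-m_j)\theta(e_k)+m_j\big(\theta(e_k)-\theta(e_j)\big).$$

The first term is nonnegative, and is at least one when both levels lie in $[-2\eta,2\eta]$. The second is at most $2n|e_k-e_j|/\eta$ in modulus, and vanishes unless one index lies in $\{1,\dots,n\}$. Its total contribution to $\dot M$ is therefore $O(n^2/\eta)$.

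Only finitely many crossings involve the visiting levels. At each one, the meeting levels have a common value of $\theta$, and their velocities change from decreasing to increasing order. Since $m_j$ is nondecreasing, the jump of $M$ is nonnegative. Integrating $\dot M$ proves the lemma. ∎

In setting A, fix $h_0$ and put $h=h_0(1+t)^{-1/2}$ for $0\le t\le\eta(h_0)$. Then

$$(1+t)(\hat H_h-E)=\hat H_{h_0}-E+t(U-E).$$

Analytic perturbation theory [19] gives (3.2) for $e_j=(1+t)(E_j-E)$, with $b_{jk}=|v_{jk}|^2$ and zero error.

In setting B, fix $h$ and let $t$ be the increment of $\lambda$. On the disc the eigenvalue equation is $-h^2\Delta\psi_j=E_j\varrho\psi_j$, with $\varrho=|w_\lambda'|^2$ and normalization in $L^2(\varrho)$. Differentiation shows that $\dot E_j=-E_jv_{jj}$. It also shows that $\dot\psi_j$ has component $E_jv_{jk}/(E_k-E_j)$ along $\psi_k$ when $E_k\ne E_j$. For $e_j=\log E_j$ we obtain

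$$\ddot e_j=2\sum_{k:\,E_k\ne E_j}|v_{jk}|^2\frac{E_j}{E_j-E_k}+O(1).$$

The function $(1-e^{-x})^{-1}-x^{-1}$ is bounded, so (3.2) holds again.

In both settings, away from crossings, $v$ compresses to a scalar on every multiple eigenspace. The terms of $R$ with equal energies then vanish, and $R$ does not depend on the basis.

By (2.1) and the speed bound, $n\le C\eta h^{-2}$. The mean of $R$ over $0\le t\le\eta$ is thus at most $Ch^2n^2/(N\eta)\le C$. Adding up such intervals gives

$$\text{A: }\ \frac1K\int_K^{2K}R(1/k)\,dk\le C,\qquad\quad \text{B: }\ \int_IR(h)\,d\lambda\le C_I \tag{3.3}$$

for large $K$, small $h$ and compact $I\subset(0,1/2)$.

In setting A, Markov's inequality shows that the fraction of $k\in[K,2K]$ with $1/k\notin G$ is $O(\log^{-2}K)$. In setting B this bound holds after integration over $I$. It is summable over $K=2^i$, so the excluded fraction tends to zero for almost every $\lambda$. This proves the density assertion of Theorem 1. The assertion in Theorem 2 follows from (3.3) by imposing $R\le\sqrt{hT}$.

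### 3.2 Times beyond the Heisenberg time

Let $V=\Pi v\Pi$, let $V_T=T^{-1}\int_0^TV(s)\,ds$, and let $V_d$ be the diagonal part of $V$. Since $\sin^2x/x^2\le1/|x|$,

$$\|V_T-V_d\|_2^2\le\frac1N\sum_{j\ne k}|v_{jk}|^2\frac{2h}{T|E_j-E_k|}=\frac{2R}{hT}.$$

Suppose that $R=o(hT)$ and that $f$ is conserved up to time $T$. Then

$$\tau([f]V)=\tau([f]V_T)+o(1)=\tau([f]V_d)+o(1).$$

By (2.3) and (2.4), every limit state satisfies

$$\int fv\,d\mu=\mathbb E\,\nu(f)\nu(v). \tag{3.4}$$

*Proof of Theorem 2.* Take $S=\{u>0\}$ with $u=\bar v-c$; the other sign is treated identically. Let $u_+=\max(u,0)$. If $1_S$ is conserved, then (3.4), (2.5) and the invariance of $S$ give

$$\mathbb E\,\nu(u_+)=\int_S(v-c)\,d\mu=\mathbb E\,\nu(S)\nu(u)\le\mathbb E\,\nu(S)\nu(u_+).$$

Thus $(1-\nu(S))\nu(u_+)=0$ almost surely. Since $\nu(u_+)=0$ implies $\nu(S)=0$, the set $S$ splits the states.

Conversely, suppose that $S$ splits the states. The squared $\|\cdot\|_2$ norm of the off-diagonal part of $[1_S]$ tends to $\mu(S)-\mathbb E\,\nu(S)^2=0$. Hence $1_S$ is conserved uniformly for all times. ∎

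### 3.3 Tori as barriers

We prove Theorem 3 by constructing an approximate projector onto $S$ whose commutator with $\hat H$ is smaller than the mean level spacing. Let $\mathcal O$ be a small phase-space neighbourhood of $S$, and put $x=H-E$.

*Step 1: a defining function.* A boundary torus $\Lambda$ lies in $\Sigma$ and is tangent to the nonvanishing Hamiltonian field $\Xi_H$, so it is Lagrangian. In linearizing angles choose a constant vector field $Z$ on $\Lambda$ that is independent of $\Xi_H$.

The symplectic dual of $Z$ is conormal to $\Lambda$. There is therefore a smooth function $y$ with $y=0$ and $\Xi_y=Z$ on $\Lambda$. The differentials $dx$ and $dy$ are independent there. Choose the sign of $Z$ on each torus and extend $y$ so that:

* $y>0$ in the interior of $S$;
* $y<0$ on $\Sigma\setminus S$;
* $y=-1$ outside a compact subset of $\mathcal O$.

The bracket $\{x,y\}$ vanishes on $\Lambda$. So does its differential, because its Hamiltonian field on $\Lambda$ is $[\Xi_H,Z]=0$. Using Taylor's formula near the tori, and division by $x^2+y^2$ elsewhere, we obtain

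$$\{x,y\}=a_1y^2+a_2xy+a_3x^2,\qquad a_i\in C_c^\infty(\mathcal O). \tag{3.5}$$

No small denominators occur.

*Step 2: quantization across the wall.* Take a fine partition of unity $\theta_\alpha$ and short times $s_\alpha$ such that $\varphi_{s_\alpha}(\operatorname{supp}\theta_\alpha)$ lies in the interior. For $f\in C_c^\infty(\mathcal O)$ set

$$f_\alpha=(\theta_\alpha f)\circ\varphi_{-s_\alpha},\qquad \operatorname{Op}(f)=\sum_\alpha\hat f_\alpha(s_\alpha).$$

Constants are quantized as multiples of the identity. Let $\Psi$ denote the finite sums of such conjugates of interior pseudodifferential operators, modulo $O(h^\infty)$.

Any two sufficiently small supports can be moved into the interior by one common short time. Products can then be computed by the ordinary Weyl calculus. By Egorov's theorem as stated in §2, changing that time alters symbols only at order $h^2$. Hence

$$\operatorname{Op}(f)\operatorname{Op}(g)=\operatorname{Op}\Big(fg+\frac h{2i}\{f,g\}\Big)\pmod{h^2\Psi}.$$

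The operator $X=\hat H-E$ commutes with the propagator, so it obeys the same product rule, with symbol $x$. It also satisfies

$$\frac ih[X,\operatorname{Op}(f)]=\operatorname{Op}(\{x,f\})\pmod{h^2\Psi}.$$

Put $Y=\operatorname{Op}(y)$, which is bounded and self-adjoint, and put $A_i=\operatorname{Op}(a_i)$. Terms of order $h$ cancel in symmetrically ordered products, so (3.5) becomes

$$\frac ih[X,Y]=YA_1Y+\tfrac12(YA_2X+XA_2Y)+XA_3X\pmod{h^2\Psi}. \tag{3.6}$$

Assign degree one to each of $X$, $Y$ and $h$, and degree zero to elements of $\Psi$. We have

$$[X,\Psi],\ [Y,\Psi]\subset h\Psi,\qquad [X,Y]\in h(Y\Psi+\Psi X+h\Psi).$$

Reordering a product therefore does not lower its degree. Taking its commutator with $Y$ gives $h$ times a sum of products of the same degree.

Define $Z_1=[X,Y]$ and $Z_{n+1}=[Z_n,Y]$. By (3.6) and induction, $Z_n$ is a finite sum of terms

$$h^{n+l}\,Y^\alpha BX^\beta,\qquad B\in\Psi,\quad \alpha+\beta+l=2. \tag{3.7}$$

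In particular $\|Z_n\|=O(h^n)$.

*Step 3: few states lie near the tori.* Let $\Theta$ be the spectral projector of $Y$ on $[-h^{1/2},h^{1/2}]$. Choose $\zeta\in C_c^\infty(-2,2)$ equal to one on $[-1,1]$. For small $\epsilon$ put $b=\zeta(y/\epsilon)$ and $g=(1-b)/y$. For some fixed $m$,

$$1=\operatorname{Op}(b)+\operatorname{Op}(g)Y+O(h\epsilon^{-m}),\qquad \|\operatorname{Op}(g)\|\le C\epsilon^{-m}.$$

Estimate (2.2) extends to $\operatorname{Op}$, because $\Pi$ commutes with the propagator. Also $\mu(|y|\le2\epsilon)\le C\epsilon$. Multiplying the identity by $\Pi$ on the left and by $\Theta$ on the right gives

$$\|\Pi\Theta\|_2\le C\epsilon^{1/2}+Ch^{1/3}\epsilon^{-m}.$$

Taking $\epsilon$ to be a small power of $h$, we find $c\in(0,1)$ such that

$$\|\Pi\Theta\|_2\le Ch^c. \tag{3.8}$$

*Step 4: the flux.* Put $\ell=h^{1-c/2}$, so that $h\le\eta\le\ell\le h^{1/2}$ for small $h$. Let $0\le\chi\le1$ be smooth, equal to zero on $(-\infty,-1]$ and to one on $[1,\infty)$. Define $F=\chi(Y/\ell)$.

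Taylor's formula for $e^{-itY}Xe^{itY}$, followed by Fourier inversion of $\chi'$, gives for every $n_0$

$$[X,F]=\sum_{n=1}^{n_0-1}\frac{\chi^{(n)}(Y/\ell)}{n!\,\ell^n}Z_n+O\big((h/\ell)^{n_0}\big).$$

Choose $n_0$ so that the remainder is $O(h^3)$, and insert (3.7). For $n\ge1$, the operator $\chi^{(n)}(Y/\ell)Y^\alpha$ equals $\Theta$ times an operator of norm $O(\ell^\alpha)$. Also $\|X^\beta\Pi\|\le\ell^\beta$. Hence (3.8) yields

$$\|\Pi[X,F]\Pi\|_2\le C\sum_{n=1}^{n_0-1}(h/\ell)^n\ell^2h^c+Ch^3\le Ch^{2+c/2}.$$

It follows that

$$\|(\Pi F\Pi)(s)-\Pi F\Pi\|_2\le C|s|h^{1+c/2}. \tag{3.9}$$

*Step 5: identification of $F$.* By (2.3), $\Pi\operatorname{Op}(f)\Pi\simeq[f]$. Thus $\Pi Q(Y)\Pi\simeq[Q(y)]$ for polynomials $Q$, and by uniform approximation for continuous $Q$.

For fixed $\epsilon$ and small $h$, enclose $\chi(\cdot/\ell)$ between fixed continuous functions $0\le Q_-\le Q_+\le1$ that agree outside $[-\epsilon,\epsilon]$. The matrix $\Pi(F-Q_-(Y))\Pi$ lies between $0$ and $1$, and its normalized trace is at most $\mu(|y|\le\epsilon)+o(1)$. Letting $\epsilon\to0$ gives $\Pi F\Pi\simeq[1_S]$. With (3.9), this proves Theorem 3 for $\gamma=c/4$. ∎

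*Proof of Theorem 1.* Take $T=|\log h|^3/h$, so that $R=o(hT)$ on $G$. By (2.3), the bounded functions conserved up to time $T$ form an algebra that contains the constants and is closed under bounded $L^2$ limits. It contains the indicators of all cells by Theorem 3. By the monotone class theorem it contains every bounded $\mathcal T$-measurable function. Theorem 2 now gives (b).

For (a), take $f=v_{\mathcal T}$ in (3.4):

$$\|v_{\mathcal T}\|_\mu^2=\mathbb E\,\nu(v_{\mathcal T})\nu(v)\le\|v_{\mathcal T}\|_\mu\big(\mathbb E\,\nu(\bar v)^2\big)^{1/2}.$$

The left side of (3.1) is therefore at most $\|\bar v\|_\mu^2-\|v_{\mathcal T}\|_\mu^2$. This equals $\|\bar v-v_{\mathcal T}\|_\mu^2$, because $\mathcal T$ consists of invariant sets. ∎

### 3.4 Regular states

For almost every $z\in\Sigma$, let $\mu_z$ be the ergodic measure of its orbit, symmetrized under $p\to-p$.

**Corollary 1.** *Suppose that $\bar v$ is $\mathcal T$-measurable. Let $S=\{\bar v\in I\}$ for a Borel set $I$, and suppose that almost everywhere on $S$ the value $\bar v(z)$ determines $\mu_z$. Then, as $h\to0$ in $G$, a fraction $\mu(S)$ of the states condenses on single measures $\mu_z$, with $z$ distributed by the Liouville measure on $S$.*

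*Proof.* By (3.1), $\nu$ is almost surely carried by one level set $\{\bar v=c\}$. Since $\mathbb E\,\nu=\mu$, the random value $c$ has the classical distribution of $\bar v$. For test symbols even in $p$, (2.5) gives

$$\nu(a)=\int\mu_z(a)\,d\nu(z). \tag{3.10}$$

For odd symbols both sides vanish. If $c\in I$, the integrand is constant, so $\nu=\mu_z$. ∎

When $S$ is a family of nonresonant tori, each of these states occupies one torus together with its time reverse, as the Einstein–Brillouin–Keller picture predicts. When $S=\Sigma$, the corollary is PUSC for almost all states.

### 3.5 Irregular states

Let $D$ be the union of an ergodic component of positive measure and its time reverse. Let $\mu_D$ be the normalized Liouville measure on $D$, and put $c_D=\mu_D(v)$.

For a disc $\mathcal A$ with closure in $\Omega$ and $\mu_D(q\in\mathcal A)>0$, define the autocorrelation function

$$C_j(\mathbf r)=\frac{\int_{\mathcal A}\psi_j(q-h\mathbf r/2)\,\psi_j(q+h\mathbf r/2)\,dq}{\int_{\mathcal A}\psi_j(q)^2\,dq}.$$

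Let $(r,\phi_r)$ be the polar coordinates of $\mathbf r$, and let $\phi$ be the direction of the momentum. In the allowed region put

$$p(q)=\sqrt{E-U(q)},\qquad \kappa_m(q)=\frac1{2\pi}\int_0^{2\pi}1_D(q,\phi)e^{-im\phi}\,d\phi.$$

In the forbidden region put $\kappa_m=0$.

**Corollary 2.** *Suppose that $\{\bar v>c_D\}$ and $\{\bar v<c_D\}$ belong to $\mathcal T$, and that $\{\bar v=c_D\}=D$ up to a null set. Then for $h\in G$ there are $(\mu(D)+o(1))N$ states whose Wigner functions converge to $\mu_D$. For these states,*

$$C_j(\mathbf r)\longrightarrow\frac{\displaystyle\int_{\mathcal A}\sum_{m\in\mathbb Z}\kappa_m(q)\,i^mJ_m\big(p(q)r\big)e^{im\phi_r}\,dq}{\displaystyle\int_{\mathcal A}\kappa_0(q)\,dq}, \tag{3.11}$$

*uniformly in $j$ and for bounded $\mathbf r$. The mean weight of the remaining states on $D$ tends to zero.*

Equation (3.11) is the prediction of [4]. The first hypothesis is automatic when tori separate the components. Some condition like the second is necessary: if a mirror symmetry exchanges two such sets $D$, states of definite parity have equal weight on both.

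*Proof.* By Theorem 1(b), $\nu(D)\in\{0,1\}$, and the value one has probability $\mu(D)$. In that event (3.10) gives $\nu=\mu_D$. Every neighbourhood of $\mu_D$ therefore contains a fraction at least $\mu(D)-o(1)$ of the $W_j$. Shrinking the neighbourhood slowly selects the required states. They exhaust the total weight $(\mu(D)+o(1))N$ on $D$, which proves the last assertion.

Replace $1_{\mathcal A}$ by a smooth weight $\beta(q)$. The numerator of $C_j$ is then the expectation of the Weyl operator with symbol $\beta(q)e^{ip\cdot\mathbf r}$. A momentum cutoff may be inserted by ellipticity, so the numerator tends to $\int\beta e^{ip\cdot\mathbf r}\,d\mu_D$. The error from smoothing $1_{\mathcal A}$ is bounded by the weight of $\psi_j$ in a thin annulus, whose limit is arbitrarily small.

In two freedoms $d\mu$ is proportional to $dq\,d\phi$. The Jacobi–Anger expansion of $e^{ip\cdot\mathbf r}$ now gives (3.11). The convergence is locally uniform in $\mathbf r$ because $\|h\nabla\psi_j\|$ is bounded. ∎

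### 3.6 An explicit mixed system

Fix any $0<a<1$, $l>0$ and $b>1$. Let $\mathcal M$ be the mushroom in the complex $w$-plane formed by the upper unit half-disc and the stem $|\operatorname{Re}w|<a$, $-l<\operatorname{Im}w\le0$. Consider the Coulomb problem

$$\hat H=-h^2\Delta-\frac1{2|q|},\qquad \Omega=\Big\{\tfrac12(w+b)^2:w\in\mathcal M\Big\},\qquad E=0.$$

The map $w\mapsto q$ is the Levi-Civita transformation. It is injective on $\overline{\mathcal M}$, and its image avoids the origin. In the coordinate $w$,

$$H=\frac{|p_w|^2-1}{\sigma},\qquad U=-\frac1\sigma,\qquad \sigma=|w+b|^2.$$

The flow on $\Sigma$ is thus a time change of the mushroom billiard. By Bunimovich's theorem [20], the orbits confined to the cap, with absolute angular momentum $L\in(a,1)$, form an integrable region. Its complement is a single chaotic component $D$, up to a null set.

The corners $w=\pm1$ are of the admitted mirror type. After unfolding the cap, the bounce map on the torus $L$ is the rotation by $2\arccos L$. When the rotation number is Diophantine, Fourier series show that the return time is smoothly cohomologous to a constant, so the flow is linearizable. Such values of $L$ are dense, and any two of them bound a cell. Almost every torus is ergodic, so tori separate the components.

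Physical time is proportional to $\int\sigma\,|dw|$. Hence $\bar U=-1/\langle\sigma\rangle$, where the average is taken along the billiard orbit. On an ergodic torus $\langle\operatorname{Re}w\rangle=0$ and $\langle|w|^2\rangle=(1+2L^2)/3$, so

$$\bar U(L)=-\Big(b^2+\frac{1+2L^2}3\Big)^{-1}.$$

This function is strictly increasing. It can equal $c_D$ on at most one torus, which is a null set.

Corollary 1 therefore applies with $S=\Sigma$, and Corollary 2 applies to $D$. Thus **PUSC and (3.11) hold for every $a$, $l$ and $b$, along a set of $1/h$ of density one.**

The coefficients are explicit. At a point of the cap with $|w|>a$, put $\alpha=\arcsin(a/|w|)$ and $\vartheta=\arg w+\arg(w+b)$. Then

$$\kappa_0=\frac{2\alpha}\pi,\qquad \kappa_m=\frac{2\sin m\alpha}{\pi m}\,e^{-im\vartheta}\quad(m\ne0\text{ even}),$$

and the odd coefficients vanish. Elsewhere $\kappa_m=\delta_{m0}$, which gives Berry's isotropic form [2].

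## 4. Conclusion

For a fixed Hamiltonian with two freedoms, we have derived uniform condensation and the autocorrelation formula of [4] from conditions on the classical phase portrait, for almost all states and almost all $\hbar$. The variance bound (3.1), the Heisenberg-time criterion and the barrier property of tori hold without those conditions. In the example of §3.6 no unverified hypothesis remains.

For the quadratic billiards, the classical conditions have not been verified, and Theorem 1 allows a null set of exceptional $\lambda$. We therefore make no claim of condensation at the particular value $\lambda=0.15$ used in [4]. It also remains open whether chaotic components that meet along a separatrix split the states, and how fast the limit (3.11) is approached.
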